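\documentclass[a4paper,UKenglish]{lipics}
\usepackage{microtype,amsmath,amssymb,hyperref}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}
\newcommand{\dist}{\operatorname{dist}}

\title{Transforming Programmable Matter in $O(\log\log n)$ Parallel Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Transforming Programmable Matter in $O(\log\log n)$ Parallel Time}
\authorrunning{}

\begin{document}
\maketitle

\begin{abstract}
We study how fast programmable matter can change shape when a module can \emph{push} and \emph{pull} the modules attached to it. There are $n$ identical nodes on the square grid. They move in parallel, never collide, and stay connected. Since 2008, the best bound for shapes built from blocks of constant size has been $O(\log n)$ rounds. It is optimal for labeled nodes, and it was considered likely to be optimal for unlabeled nodes too. We prove that it is not: any two such shapes of the same order can be transformed to each other in $O(\log\log n)$ rounds. More generally, if the blocks have side $k$, a sufficiently large power of two, then $O(1+\log(\log n/\log k))$ rounds suffice, which is constant for $k\geq n^{\varepsilon}$. The result holds for Crystalline robots and for amoebots with joint movements. The main tool is a single movement, defined by the distance from the dense parts of the shape, which closes gaps of all sizes at once while leaving the dense parts intact.
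\end{abstract}

\section{Introduction}
\label{sec:intro}

\emph{Programmable matter} consists of many simple modules that hold on to each other and change their common shape by local mechanical operations. Two questions arise for every such mechanism: which shapes can be transformed to each other, and how fast. Michail, Skretas, and Spirakis \cite{MSS} studied both for modules that rotate around and slide over their neighbors. They showed that the two movements together transform any connected shape to any other of the same order $n$ in $O(n)$ parallel time. This is optimal, as a module travels only one cell per step. To get past this limit they proposed mechanisms in which a module displaces other modules, with polylogarithmic time as the goal.

The simplest such mechanism lets two neighbors push each other one cell apart and pull each other back. It is the mechanism of \emph{Crystalline robots} \cite{RV}, and it is available to \emph{amoebots with joint movements} \cite{FPSD,PKS}. Aloupis \emph{et al.} \cite{ACD} proved that $O(\log n)$ rounds suffice for Crystalline robots whose shapes are made of blocks of constant size. Padalkin, Kumar, and Scheideler \cite{PKS} carried this bound over to amoebots arranged in meta-modules. For \emph{labeled} modules, a counting argument shows that $\Omega(\log n)$ rounds are needed \cite{ACD}. For unlabeled modules, Aloupis \emph{et al.} considered their bound likely to be optimal and left the question open. Kumar, Michail, Padalkin, and Scheideler \cite{KMPS} recently asked whether universal transformation by joint movements might even take constant time. To our knowledge, no universal $o(\log n)$ bound was known in either model, with or without constant-size blocks.

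\subsection{Our Approach}

We show that, in the setting of \cite{ACD} with a larger constant block size, $O(\log\log n)$ rounds suffice (Theorem \ref{the:main}). Unlabeled transformation is therefore exponentially faster than labeled transformation.

As in \cite{ACD}, we simplify the shape on coarser and coarser grids. There, each level doubles the mesh. Here, a level takes the mesh from $\ell$ to $\ell^{1+\Omega(1)}$ in a constant number of rounds, so it has to deal with unboundedly many cells at once. Two facts make this possible.

First, a solid $b\times b$ square can extend by $\Omega(b^2)$ cells in one round. A connection of length $\ell$ can thus be retracted to almost nothing, and material can be moved quickly along any \emph{straight} row of such connections. Moving it along a winding path remains slow. If the shape were sparse everywhere, we could shrink it until the windings disappeared. The obstacle is that it may have dense parts, which cannot shrink, surrounded at all distances by thin parts with little material to spare.

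The second fact removes this obstacle. Let $d(p)$ be the $\ell_1$-distance from a point $p$ to the dense parts, and move every point $p$ to the left by almost $d(p)$. This movement fixes the dense parts, preserves the order within each row, and stretches connections only by a constant factor. It also collapses every horizontal segment along which $d$ grows, whatever its length and however many thin parts cross it. Four movements of this kind let each dense part supply material to its whole Voronoi region, up to a suitable radius. Everything else is far from the dense parts, and there the shape can be shrunk.

We keep the other assumptions of \cite{ACD}: control is centralized, and a node may push any number of nodes. Our block size is a very large constant. We do not prove a constant bound on the number of rounds for constant-size blocks, and we do not treat shapes with parts thinner than a block.

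Section \ref{sec:prel} defines the model and states the theorem. Section \ref{sec:bricks} introduces the extensible squares, and Section \ref{sec:rooms} uses them to store and move material. Section \ref{sec:squeeze} presents the collapsing movement. Section \ref{sec:transformation} gives the transformation, and Section \ref{sec:conclusions} lists open problems.

\subsection{Further Related Work}

\noindent\textbf{Rotation and Sliding.} Universality of the two movements together goes back to Dumitrescu and Pach \cite{DP}. Connor, Michail, and Skretas \cite{CMS} proved that rotation alone transforms any two color-consistent shapes, given a seed of constant size. Akitaya \emph{et al.} \cite{AFK} obtained worst-case optimal parallel time for sliding squares. In these models the time is at least the distance that a module must travel.\\

\noindent\textbf{Pushing and Growing.} Almethen, Michail, and Potapov \cite{AMP} studied sequential transformations that push whole lines. The nubot model \cite{WCG} builds shapes in polylogarithmic time, but it creates new modules. For arbitrary amoebot structures, without blocks, Kumar \emph{et al.} \cite{KMPS} gave an $O(\sqrt n\log n)$-round transformation, and constant-time transformations for spirals. Their model checks for collisions at the end of a round, whereas \cite{PKS} checks throughout the round. We use the stricter rule.\\

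\noindent\textbf{Borrowed Ideas.} Besides the hierarchy of grids, we take from \cite{ACD} the idea of adding up small displacements over a stack of rows, which underlies their staircase move. The cyclic placement in Lemma \ref{lem:refill} is McNaughton's wrap-around rule \cite{Mc}. The nested bends in Lemma \ref{lem:squeeze} are those of river routing \cite{LP}.

\section{Preliminaries}
\label{sec:prel}

A \emph{node} is a unit square occupying a cell $(x,y)$ of the square grid, where $x$ grows to the right and $y$ upwards. A \emph{bond} joins two nodes of the same row or column. It is \emph{short} if they are adjacent, and \emph{long} if they are at distance 2, in which case it occupies the cell between them.

In a \emph{round} we select a set of bonds that connects all the nodes and includes all long bonds. Some selected bonds change from short to long or from long to short, at constant speed, and all keep their directions. The round is \emph{valid} if these changes are consistent with a motion of the nodes in which no two nodes or bonds overlap at any moment. After the round, any two adjacent nodes may form a short bond. A bond that is long or changing is \emph{operated} by its left or lower end, and no node may operate two bonds at once. Every valid round can be reversed.

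\begin{proposition}
A valid round can be executed in one parallel step by Crystalline atoms \cite{ACD}, and in one round by amoebots with joint movements \cite{PKS,KMPS}.
\end{proposition}
\begin{proof}
An atom operates a bond by extending or retracting the corresponding face. For amoebots, use two of the three axes of the triangular grid and release all bonds that were not selected. An amoebot operates a bond by expanding or contracting along it. Its other bonds stay with the endpoint that represents the node.
\end{proof}

\subsection{Problem Definition}

A \emph{shape} is a connected set of nodes without long bonds, considered up to translation. Its \emph{order} is its number of nodes. A shape is \emph{$k$-thick} if it is a union of \emph{blocks} of the form $[kx,kx+k)\times[ky,ky+k)$. Given two $k$-thick shapes of the same order, we must transform one to the other by valid rounds. The intermediate configurations need not be thick.

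\begin{theorem}\label{the:main}
There is a constant $k_0$ such that, for every power of two $k\geq k_0$, any two $k$-thick shapes of order $n$ can be transformed to each other in
\[O\left(1+\log\frac{\log n}{\log k}\right)\]
rounds. In particular, $O(\log\log n)$ rounds suffice for $k=k_0$, and $O(1)$ rounds suffice if $k\geq n^\varepsilon$ for a fixed $\varepsilon>0$.
\end{theorem}

By reversibility, it is enough to transform every such shape to one configuration that depends only on $n$ and $k$. Statements about rows will also be used for columns, by symmetry.

\section{Bricks and Arms}
\label{sec:bricks}

A \emph{$b$-brick} is a solid $b\times b$ square of nodes, where $b\geq 8$ is a power of two.

\begin{lemma}\label{lem:arm}
A $b$-brick can extend an \emph{arm} of any length $e\leq b^2/4$ from any one of its sides. The other three sides remain rigid, full lines of nodes. All nodes stay in the resulting rectangle of sides $b$ and $b+e$, and one node, the \emph{tip}, touches its far side. The length can be changed to any other such value in one round.
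\end{lemma}
\begin{proof}
Consider an arm to the right. Keep the top row, the bottom row, and the left column rigid. The remaining nodes form horizontal rods $1,\ldots,b-2$, each with $b-1$ nodes. Bond the left end of rod 1 to the left column. Bond rods $i$ and $i+1$ at their right ends if $i$ is odd, and at their left ends if $i$ is even. The tip is the right end of rod $b-3$.

Each odd rod can be lengthened by any amount up to $b-2$, and even rods keep their length. The displacement of the tip is the sum of these amounts, and can reach $(b-2)^2/2\geq b^2/4$. Each rod has its own row and stays between the left column and the tip, so nothing collides.
\end{proof}

From now on we move only bricks. Two bricks are in \emph{contact} if they touch along sides that carry no arm, or if the tip of one touches such a side of the other. A \emph{horizontal step} moves bricks horizontally and changes the lengths of horizontal arms. Vertical arms move rigidly with their bricks. We regard a brick and its arm as filling their whole rectangle.

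\begin{observation}\label{obs:step}
A horizontal step is a valid round if the contacts that it preserves connect the structure and if, after the step, the rectangles meeting each row are disjoint and in the same order as before.
\end{observation}

Indeed, the endpoints of these rectangles move linearly, so the rectangles are disjoint throughout the round.

In the next three sections, positions and lengths are measured in bricks, and $\lambda=b/16$. An arm can have length $\lambda$, and so can the arm of a $(b/2)$-brick.

\begin{lemma}[Row Lemma]\label{lem:row}
Let the structure consist of a connected part $F$ and of armless bricks lying in disjoint horizontal segments. Suppose that the segments contain nothing else, and that each has one end next to an armless side of a brick of $F$. Consider two placements with the same number of bricks in each segment. Suppose that in both of them the structure is connected, and no brick is separated by more than $\lambda$ empty positions from the next brick towards $F$. Then three rounds lead from one placement to the other, with $F$ at rest.
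\end{lemma}
\begin{proof}
First, every brick in a segment extends an arm towards $F$ until it touches the next brick. No contact is lost, and each segment now holds a chain attached to $F$. Second, the arms change their lengths so that the bricks reach their new positions. Third, the arms are retracted.
\end{proof}

\section{Rooms}
\label{sec:rooms}

A \emph{room} is a $w\times h$ rectangle, $20\leq w,h\leq\lambda$, whose boundary is filled with bricks, together with a set of armless bricks inside it. All these bricks must be connected. The boundary consists of the \emph{floor}, the \emph{ceiling}, and the left and right \emph{walls}. The rest of the structure is attached only to the boundary. Rows and columns are numbered from 0, starting at the bottom-left \emph{corner}. The \emph{mass} $m$ of a room is its number of bricks. The room is \emph{sound} if $m\geq 20\max\{w,h\}$.

A horizontal \emph{link} is an arm from the right wall of one room to the left wall of another, by default in row 2. A vertical link goes from a ceiling to a floor, by default in column 2. A link across empty space can be added in one round, and it can be removed if the structure stays connected. In particular, a link can be moved to another row.

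\begin{lemma}\label{lem:refill}
The inside of a room can be changed to any other inside of the same mass in $O(1)$ rounds, with the boundary at rest.
\end{lemma}
\begin{proof}
We reach an arrangement that depends only on the mass. By Lemma \ref{lem:row}, pack the rows to the left and then the columns downwards. Now regard each brick as four $(b/2)$-bricks, and let $w^*$ be the inner width in these units. The nonempty rows form consecutive pairs, and both rows of pair $i$ have the same length $l_i\geq 2$. Let $t_1=0$ and $t_{i+1}=t_i+l_i$. Move the lower row of pair $i$ to the inner columns $t_i,\ldots,t_{i+1}-1$ and the upper row to $t_i+1,\ldots,t_{i+1}$, all modulo $w^*$.

Before reduction modulo $w^*$, these rows form a connected staircase that starts at the left wall. The reduction only separates bricks that then touch the two walls. So the placement is connected and Lemma \ref{lem:row} applies. The number of bricks in each column now depends only on $\sum_i l_i$. Pack the columns downwards.
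\end{proof}

Two adjacent rooms with aligned floors and ceilings form one room. Conversely, Lemma \ref{lem:refill} lets us \emph{cut} a room into several, by building double walls inside it.

\begin{lemma}\label{lem:resize}
One side of a sound room can be moved outwards or inwards in $O(1)$ rounds, provided that the result is a sound room of the same mass. The space needed must be empty, except for arms leaving that side. Whatever is attached to that side moves with it, and such arms change length accordingly. The rest of the boundary stays at rest.
\end{lemma}
\begin{proof}
By symmetry and reversibility, it suffices to increase the width from $w$ to $w'$. Let $t=\lceil w'/(h-4)\rceil$. There are at least $8(w'+h)$ inner bricks. Spread them evenly over the inner rows and pack them to the left. Each inner row then has at least $3t$ of them. Let the ceiling brick in column $w-2$ extend an arm that pushes the right wall to column $w'-1$.

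Consider the \emph{band} that occupies, in each column $c=1,\ldots,w'-2$, the three rows starting at $1+\lfloor(c-1)/t\rfloor$. It lies in the inner rows, joins the two walls, and meets each row in at most $3t$ positions. Use Lemma \ref{lem:row} to fill the band, putting the other bricks of each row in its leftmost free positions. These other bricks stay in columns at most $w-2$. Retract the arm.

Each of the columns $w-1,\ldots,w'-2$ now has exactly three bricks, and the upper two bricks of these columns form a connected chain. With this chain at rest, move the lowest brick of each such column to row 0. This completes the floor. With the floor at rest, move one of the remaining two bricks to row $h-1$ and the other to row 1.
\end{proof}

Thus any sound room can be \emph{resized} to any other sound room with the same corner and mass. We pass through the room that has the larger of the two widths and the larger of the two heights, which is also sound.

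\begin{lemma}\label{lem:merge}
Consider a row of sound rooms of height at least 34, with aligned floors and total width at most $\lambda$, joined by links. Suppose that the only other attachments are links that arrive at the first room, a link leaving its ceiling, and a link leaving the right wall of the last room. Suppose also that the strip up to the height of the tallest room is otherwise empty. Then the rooms can be merged into one sound room, with the corner of the first, in $O(1)$ rounds.
\end{lemma}
\begin{proof}
Move the two outgoing links to column 0 and row 0, respectively. Retract the links between the rooms, lengthening the outgoing horizontal link, so that the floors form one floor. Let $R$ be a tallest room, of height $h$. We apply Lemma \ref{lem:row} repeatedly, with this floor at rest.
\begin{enumerate}
\item In every column other than column 0 and those of $R$, move one brick to row $h-1$ and pack the others on the floor. This gives a ceiling, except possibly in column 0.
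\item Keep the ceiling and the left wall of $R$ at rest. In each inner row, move one brick lying to the right of that wall to the last column, and pack the others against that wall. Such a brick exists because $R$ has a right wall.
\item If the first room has height $h$, we are done. Otherwise, keep the ceiling, the new right wall, and column 0 at rest. In each inner row, move one brick to column 1 and pack the others to the right.
\item Move the outgoing vertical link to column 1 of the new ceiling. Raise the top brick of column 0 to row $h-1$. In each row where column 0 is empty, move the brick of column 1 into it.
\end{enumerate}
The result is sound, since its width is the sum of the widths and its height is that of $R$.
\end{proof}

The next lemma moves material through any number of rooms that must stay where they are. Fix $\rho\geq10^4$ and $m_0=4096$. A room of mass $m$ \emph{has space} if the square of side $\rho^2+\lceil\sqrt m\rceil$ at its corner contains only the room and its own arms. We assume that this side is at most $\lambda$. A \emph{line} is a sequence of sound rooms with aligned floors, each having space and mass at least $4000$, in which consecutive rooms are at distance at most $\lambda$ and have only links between them. Vertical arms may be attached to the rooms in columns $0,\ldots,4$.

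\begin{lemma}\label{lem:bus}
Each of the following takes $O(1)$ rounds, provided that the result is again a line. All links to the rest of the structure are preserved.
\begin{enumerate}
\item[(i)] Change the masses by multiples of 32 that sum to zero and have absolute value at most $\rho$.
\item[(ii)] Create rooms of mass $m_0$ at given free positions, using at most $\rho$ bricks of the line. Conversely, remove rooms of total mass at most $\rho$ that carry no link to the rest of the structure.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Link consecutive rooms. Let a room have mass $m$ and target mass $m'$, and put $\mu=\min\{m,m'\}-2048$. We turn it into a \emph{core}, which is a room of mass $\mu$ and height at least 34, and a \emph{packet}. The packet is a solid rectangle of $m-\mu$ bricks in rows $1,\ldots,32$, just to the right of the core.

If $\mu\leq\rho^2$, resize the room to height 34. Cut it into a core of width $\lfloor\mu/32\rfloor$ and a room of width $(m-\mu)/32$. Lower the ceiling and raise the floor of the latter by one row each. If $\mu>\rho^2$, resize the room to a square of side $\lceil\sqrt{\max\{m,m'\}}\rceil$, which exceeds the width of the packet by more than 2. Arrange the bricks of the packet in rows $1,\ldots,32$, and push them out by Lemma \ref{lem:row}, leaving the right wall restored. In both cases the same core, with its rows packed to the left, can be obtained from the target room.

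Link consecutive cores in rows 0 and 33, and remove the other links between them. If a link leaves the last room to the right, move it to row 0. Let $F$ consist of everything outside rows $1,\ldots,32$ of the line, together with the left wall of the first core. It is connected: the floors are joined in row 0, the upper parts are joined in row 33, and that wall joins the two. The total width of the packets is the same before and after the change. So Lemma \ref{lem:row} changes all packets to their target widths and leaves the cores as they were. Finally, recomb ine each core with its packet by reversing the separation.

(ii) Suppose first that a room is needed to the left of all existing ones. By (i), give the first room $m_0$ extra bricks. Resize it to width at least 130, and push a packet of width 128 out through its left wall. Resize the packet to height 34, and let it move into place by extending a link to the first room.

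Every other new room lies in a gap to the right of some room. By (i), give that room the mass for all new rooms in the gap, and separate this mass as a packet. Resize the packet to height 34 and cut it into rooms of mass $m_0$. Push these into place in one horizontal step. The last of them carries the link across the rest of the gap. Removal is the reverse process, combined with (i).
\end{proof}

\section{Squeezing}
\label{sec:squeeze}

Let $s=\lambda/2=b/32$. Let $M$ be a sufficiently large integer with $M^{20}\leq s$, and put
\[\rho=M^7,\qquad a=M^{15}.\]
We associate the \emph{vertex} $(x,y)\in\mathbb Z^2$ with the position $(sx,sy)$, and write $\dist$ for the $\ell_1$-distance between vertices.

A \emph{network} has a room at each vertex of a set of \emph{active} vertices that is connected in the grid. Adjacent rooms are linked. Between operations, a room of mass $m$ is a square of side $\lceil\sqrt m\rceil$, where $m$ is a multiple of 32 and $m_0\leq m\leq s^2/70$. Some vertices are designated as \emph{heavy}, and all other rooms have mass at most $\rho$. A room therefore has space as soon as it has a free square of side $a/2$, or of side $s/4$ if it is heavy.

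A \emph{profile} is a function $d\colon\mathbb Z^2\to\{0,\ldots,M^2\}$ that changes by at most 1 between adjacent vertices and vanishes at the heavy vertices and their neighbors.

\begin{lemma}\label{lem:squeeze}
For every profile $d$, in $O(1)$ rounds the room of each active vertex $p=(x,y)$ can be moved to the position
\[\bigl(sx-(s-a)d(p),\;sy\bigr).\]
Adjacent vertices remain connected. A vertical link whose ends have equal values of $d$ remains straight. Any other vertical link is replaced by a bent connection that uses two bricks of the lower room. All rooms have space afterwards.
\end{lemma}
\begin{proof}
The new distance between consecutive vertices of a row is $a$, $s$, or $2s-a$, and next to a heavy vertex it is $s$. So the rooms keep their order and have space, and the horizontal links can take the required lengths.

Consider a vertical link from $p$ whose upper end must move by $s-a$ relative to its lower end. Push two bricks out through the ceiling of the lower room, in columns 3 and 4. Suppose that the relative movement is to the right. The ceiling brick in column 3 lifts both bricks to height $s/2-d(p)$ above the floor. The upper room extends an arm down to the brick in column 4, and the old link is removed. The left one of the two bricks can now extend an arm that pushes the right one by $s-a$. For a movement to the left, exchange the roles of the two columns and use height $s/2+d(p)$. All these \emph{bends} lie above the rooms of their row and below those of the next row.

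We now perform one horizontal step. By Observation \ref{obs:step}, it remains to check that two vertical connections from vertices $p,p'$ of the same row, with $p$ to the left of $p'$, keep their order at every height. Let $X,X'$ be the new horizontal positions of their lower rooms and $Y,Y'$ those of their upper rooms. We have $X'-X\geq a$ and $Y'-Y\geq a$.

If the connections do not bend in the same direction, the interval between $X$ and $Y$ lies at least $a$ to the left of the interval between $X'$ and $Y'$. Suppose that both bend to the right. If $d(p')\leq d(p)$, then $X'-X\geq s$, and the intervals are again at least $a$ apart. Otherwise the bend of $p'$ is strictly lower than that of $p$. Up to the height of that bend, the connection of $p$ is at $X<X'$. Above it, the connection of $p'$ is at $Y'>Y$. The order is kept in both ranges. If both bend to the left and $d(p')>d(p)$, the bend of $p$ is the lower one, and the argument is symmetric.
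\end{proof}

We call this \emph{squeezing} the network. It can be reversed, and it can be done in any of the four directions.

A \emph{run} of $d$ is a sequence of consecutive vertices of a row or column along which $d$ increases by 1 at every step, except possibly the first.

\begin{lemma}\label{lem:run}
Consider disjoint runs of a profile, all in the same direction and each starting at an active vertex. In $O(1)$ rounds we can activate all their vertices and redistribute up to $\rho$ bricks within each run, in any way that gives a network.
\end{lemma}
\begin{proof}
Squeeze against the direction of the runs. Each run now has length at most $s+M^2a\leq\lambda$. Its rooms therefore form a line, however many of its vertices are inactive. Apply Lemma \ref{lem:bus} to all runs in parallel, creating rooms at the squeezed positions of the inactive vertices. Each new room is connected along its run, through adjacent vertices, to an old one. So we can undo the squeeze and then add the missing links.
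\end{proof}

Far from the heavy vertices we can do more. A \emph{window} is a $5M\times5M$ square of vertices at distance more than $5M+1$ from every heavy vertex.

\begin{lemma}\label{lem:window}
Let $W$ be a window in which every room has mass at least $2m_0$. Each of the following takes $O(1)$ rounds, moves only rooms within distance $5M$ of $W$, and may transfer up to $\rho$ bricks.
\begin{enumerate}
\item[(i)] Activate a horizontal or vertical segment of $W$ that starts at an active vertex, and redistribute mass along it.
\item[(ii)] Given a connected set $K\subseteq W$ of active vertices and $v\in K$, move prescribed amounts from the rooms of $K$ to the room of $v$, leaving at least $2m_0$ in each.
\item[(iii)] Given a square of vertices in $W$ whose boundary is active, remove all its inner rooms and move their mass to its left side.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x_0$ be the leftmost column of $W$. For a vertex $p$, let $p^*=(x^*,y^*)$ be the nearest vertex of $W$, and put
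\[d(p)=\max\{0,\;x^*-x_0-\dist(p,p^*)\}.\]
This is a profile, and it equals $x-x_0$ on $W$. Every row of $W$ is a run, so (i) follows from Lemma \ref{lem:run} and symmetry. After squeezing by $d$, each row of $W$ is a line, and each column of $W$ is still straight. The order argument of Lemma \ref{lem:squeeze} also shows that no bend enters such a column.

For (ii), squeeze. In each row that meets $K$, make sure that there is a room in the column of $v$. If necessary, create one with $m_0$ bricks borrowed from a vertex of $K$ in that row. Move the contributions of the row to this room. The rows that meet $K$ are consecutive, so these rooms form a vertical line. Use Lemma \ref{lem:bus} to move the contributions along it to $v$. Remove the rooms that were created, return the borrowed bricks, and undo the squeeze.

For (iii), squeeze, and link the inner rooms of each row to each other and to the left side of the square. All other links of these rooms can now be removed, because the rest of the network reaches the square only through its boundary. Remove the inner rooms by Lemma \ref{lem:bus}, and undo the squeeze.
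\end{proof}

Windows whose neighborhoods of radius $5M+1$ are disjoint can be handled in parallel, by adding their profiles.

\section{The Transformation}
\label{sec:transformation}

\subsection{Levels}

Put $r=50$ and $\gamma=2^{17}$. Let $\beta$ be a sufficiently large power of 4, and let $k_0$ be sufficiently large in terms of $\beta$. Level $j$ uses bricks of side $b_j$, where $b_0=k/\sqrt\beta$. Let $s_j=b_j/32$, let $M_j$ be the largest power of 4 with $M_j^{20}\leq s_j$, and put
\[q_j=\sqrt{M_j},\qquad b_{j+1}=q_jb_j,\qquad \ell_j=s_jb_j .\]
Thus $\ell_j$ is the distance in cells between adjacent vertices of level $j$, and $\ell_{j+1}=M_j\ell_j$. Each vertex of level $j+1$ represents an aligned $M_j\times M_j$ square of vertices of level $j$, which we call a \emph{district}. Since $k_0$ is large,
\begin{equation}\label{eq:growth}
s_{j+1}=q_js_j\geq s_j^{1.02}.
\end{equation}

Translate the shape so that one of its leftmost blocks has coordinates $(0,0)$. Let $N=n/k^2$ be the number of blocks. The \emph{home} of block $(x,y)$ at level $j$ is the vertex $(\lfloor x\ell_0/\ell_j\rfloor,\lfloor y\ell_0/\ell_j\rfloor)$. For the analysis, every node carries a \emph{tag} naming its block. Nodes are indistinguishable, so whenever mass is transferred from one room to another we may choose which tags go with it.

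At the start of level $j$ the following hold.
\begin{enumerate}
\item[(I1)] The nodes form a network of $b_j$-bricks on vertices with $x\geq0$, together with a rigid \emph{tail}. Every room has mass at least $2m_0$.
\item[(I2)] All homes are active. Every tag outside the tail is in a room at distance at most $r$ from its home, in the graph of active vertices.
\item[(I3)] The tail has fewer than $64b_j^2$ nodes and depends only on $n$, $k$, and $j$. It lies to the left of the corner brick of the room at the origin, within the rows of that brick, and is attached to it.
\end{enumerate}

The tail holds the remainders that arise when small bricks are grouped into larger ones. It moves with the corner brick of the origin. Nothing else ever lies to the left of that brick in its rows, and during vertical steps nothing else lies in the columns of the tail. So it does not obstruct any operation.

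By (I2), a room has mass at most
\begin{equation}\label{eq:mass}
(2r+1)^2\left(\frac{\ell_j}{\ell_0}\right)^2\frac{\beta b_0^2}{b_j^2}
=(2r+1)^2\beta\,\frac{s_j^2}{s_0^2}\leq\frac{s_j^2}{100}.
\end{equation}

To start, regard each block as a solid room of mass $\beta$. In one horizontal and one vertical step, extend links between adjacent blocks until their corners are at distance $\ell_0$. This gives (I1)--(I3) for $j=0$, with an empty tail.

\begin{lemma}\label{lem:level}
If (I1)--(I3) hold at level $j$ and $N\geq\ell_{j+1}/\ell_0$, then $O(1)$ rounds establish them at level $j+1$.
\end{lemma}

We prove this in the next subsection, omitting the index $j$. Bricks of side $b_{j+1}$ are called \emph{large}. A large brick consists of $q\times q=M$ bricks of level $j$.

\subsection{One Level}

Designate as heavy the set $H$ of vertices whose mass is at least $M^4$ at the start of the level. In Phases 1--4, no other room will exceed mass $2M^6<\rho$. The \emph{spare} mass of a room is its mass at the start of the level minus $2m_0$.\\

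\noindent\textbf{Phase 1: Supplying the Neighborhood of $H$.} Let $Z$ be the set of vertices with $x\geq0$ at distance at most $20M$ from $H$. If $H$ is empty, so is $Z$, and we skip this phase. We activate all of $Z$ and give every vertex of $Z\setminus H$ an additional $\gamma M$ bricks.

Assign each $p\in Z$ to its nearest heavy vertex, breaking ties by a fixed order on $H$. Let $V(h)$ be the set of vertices assigned to $h$. If $p\in V(h)$, then every shortest grid path from $p$ to $h$ lies in $V(h)$. Consequently, $V(h)$ meets the column of $h$ in an interval containing $h$. Every row that meets $V(h)$ does so in an interval containing a vertex of that column. Consider the profile
\[d(p)=\min\bigl\{20M,\;\max\{0,\dist(p,H)-1\}\bigr\}.\]
The parts of the column of $V(h)$ going up and down from $h$ are runs. So are the parts of each row of $V(h)$ going right and left from that column. Runs in the same direction are disjoint, also for different $h$.

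Apply Lemma \ref{lem:run} four times. In the two vertical applications, each $h$ activates its column and gives every vertex of it the mass needed for its row. In the two horizontal applications, this mass is spread along the rows. A heavy vertex gives away at most $(41M)^2\gamma M\leq M^4/2$ bricks, so it also keeps more than $\gamma M$.

Call a district \emph{occupied} if it now contains an active vertex. An occupied district is \emph{full} if it is contained in $Z$, and \emph{sparse} otherwise. The occupied districts form a connected set, and they will be the active vertices of level $j+1$.

All vertices of a sparse district $Q$ are at distance more than $18M$ from $H$. Hence the $5\times5$ square of districts centered at $Q$ is a window $W(Q)$. We process sparse districts in 400 classes, according to their coordinates modulo 20. The districts of one class are processed in parallel.\\

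\noindent\textbf{Phase 2: Supplying the Sparse Districts.} We give some vertex $v$ of each sparse district $Q$ an additional $\gamma M$ bricks. If $Q$ meets $Z$, this has already been done. Otherwise, choose an active vertex $v\in Q$ and a tag in its room. Choose a connected set $P$ of exactly $\ell_{j+1}/\ell_0$ blocks of the initial shape that contains the block named by this tag. It exists by the assumption on $N$.

Let $K$ be the set of vertices within distance $r$ of a home of a block of $P$, in the graph of vertices that were active at the start of the level. The homes of $P$ form a connected set, so $K$ is connected. It contains $v$, and it lies in $W(Q)$ because $M+2r+1\leq2M$.

To bound $|K|$, cut a closed walk around a spanning tree of $P$ into $2M$ pieces of at most $\ell_j/\ell_0$ steps each. Each piece has at most four homes. Hence $|K|\leq cM$, where $c=8(2r+1)^2$. On the other hand, the blocks of $P$ contain
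\[\frac{\ell_{j+1}}{\ell_0}\,\beta b_0^2=\beta Mb_j^2\]
nodes. By (I2) and (I3), the rooms of $K$ had total mass at least $\beta M-64$ at the start of the level.

A vertex lies in the windows of at most 25 districts. Allow each of them to take a 25th of its spare mass, rounded down to a multiple of 32. Then $Q$ may take from $K$ at least
\[\frac{\beta M-64-2m_0cM}{25}-32cM\geq\gamma M\]
bricks, since $\beta$ is large. Move $\gamma M$ of them to $v$ by Lemma \ref{lem:window}(ii). Bricks received in Phases 1 and 2 are not spare, so no other district takes them.\\

\noindent\textbf{Phase 3: Clearing the Sparse Districts.} In each sparse district, use the new bricks of $v$ to activate the row of $v$ and then the boundary of the district. Give mass $2m_0$ to each new room. This takes a constant number of applications of Lemma \ref{lem:window}(i) and at most $10m_0M<\gamma M$ bricks. Then remove the inner rooms by Lemma \ref{lem:window}(iii).

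Once all classes are done, every occupied district has an active bottom row and an active left column. These meet at its bottom-left vertex, whose room we call the \emph{corner room}. They lead to the corner rooms of the districts to the right and above, if those are occupied. Keep only the following links:
\begin{itemize}
\item the links along these rows and columns, including the links into the next corner rooms;
\item the links along all rows of the full districts;
\item the links along the top and right sides of the sparse districts.
\end{itemize}
The structure is still connected. By Lemma \ref{lem:bus}, remove the top and right sides of every sparse district. Then move all its mass to its corner room, except for $2m_0$ bricks in each other room of its bottom row and left column.\\

\noindent\textbf{Phase 4: Rounding.} A \emph{unit} is either a room of a full district or a whole sparse district. Every unit has mass at least $\gamma M$. The remaining links define a connected graph of bounded degree on the units. Take a spanning tree of it, rooted at the unit containing the origin.

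Every other unit sends to its parent the total mass of its subtree modulo $32M$. Each transfer goes along a line, so Lemma \ref{lem:bus} applies, and a constant number of parallel batches suffices. Afterwards, every unit other than the root has mass divisible by $32M$.

Let $t<32M$ be the remainder of the root. Resize the room at the origin to width at least $t+2$, push $t$ bricks out through its left wall in row 1, and restore its square shape. These bricks join the tail. They lie within the rows of the future large corner brick, and they number fewer than $32b_{j+1}^2$ nodes. The value of $t$ is determined by the total mass. This gives (I3) for level $j+1$.

Every unit now has enough mass for a number of large bricks that is a multiple of 32 and at least $\gamma-64\geq2m_0$.\\

\noindent\textbf{Phase 5: Changing the Bricks.} Resize every room of a full district to a square whose side is a multiple of $q$. By Lemma \ref{lem:refill}, arrange its bricks so that they form a sound room of large bricks. Resize the corner room of each sparse district, of mass $m\geq\gamma M/2$, to a square of side $\lceil m/40\rceil$. This side exceeds both $34q$ and $256M+2$. Every link leaving a room of a full district can now be replaced by a parallel arm of a large brick.

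In a sparse district, we must absorb the small rooms without losing the connections to the next districts. If the district to the right is occupied, push a $q\times q$ square of bricks out through the right wall of the corner room, in rows $3q,\ldots,4q-1$. This square is a large brick. Its arm passes above the small rooms of the bottom row and reaches the next corner room, since $\ell_{j+1}\leq b_{j+1}^2/4$.

The link from the last small room to the next district is no longer needed. Resize the small rooms of the bottom row to height 34, and retract their links so that they form one room next to the corner room. Turn it into a packet, which has width $256(M-1)$, and pull it into rows $1,\ldots,32$ of the corner room by Lemma \ref{lem:row}. Treat the left column in the same way.

Now resize and refill the corner room so that it is a sound room of large bricks, with vacancies for the at most two large bricks outside it. These ride on its sides, and their arms adjust. Extend ordinary links from its large boundary bricks to the next corner rooms. Then retract the two temporary arms and pull their bricks in.\\

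\noindent\textbf{Phase 6: Merging the Full Districts.} Everything except the tail now consists of large bricks, whose arms can span a whole district. In each full district, apply Lemma \ref{lem:merge} to every row of rooms. Then apply it vertically to the resulting column of rooms. The links kept in Phase 3 satisfy its assumptions. Each original room occupies less than a quarter of the distance to the next vertex in each direction, so the merged rooms fit inside the district. Finally, resize all rooms to squares.

\begin{proof}[Proof of Lemma \ref{lem:level}]
Each phase takes $O(1)$ rounds. At the end, every occupied district has exactly one room, of large bricks, at its bottom-left vertex. Its mass is a multiple of 32 and at least $2m_0$, and adjacent rooms are linked. We have already checked (I3).

For (I2), every district containing a home is occupied. Measure distances in the graph of occupied districts. At the start, a tag is joined to its home by an active path of length at most $r<M$. This path meets at most four districts, which contributes distance at most 3. In Phase 1, a tag moves along a monotone active path of length at most $20M$, which contributes at most 22. In Phase 2, a tag moves at most once, within a connected active subset of a window, which contributes at most 24. In Phase 4, let each unit send only tags that it held at the start of the phase, which contributes at most 1. No other transfer leaves a district. The total is at most $r=50$.

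The upper bound on the masses now follows from \eqref{eq:mass} at level $j+1$, and this completes (I1).
\end{proof}

\subsection{Termination}

\begin{proof}[Proof of Theorem \ref{the:main}]
Apply Lemma \ref{lem:level} until the first level $j$ with $N<\ell_{j+1}/\ell_0$. This level depends only on $n$ and $k$. We have $\log s_0=\Theta(\log k)$, and the condition certainly holds once $s_{j+1}>ns_0$. By \eqref{eq:growth}, therefore, $j=O(1+\log(\log n/\log k))$.

At this level the total mass is less than $\beta M$. So we designate no vertex as heavy, and all active vertices satisfy $0\leq x\leq\beta M\leq M^2$. Squeeze by the profile $d(x,y)=\min\{M^2,\max\{0,x\}\}$. Every nonempty row becomes a line. By Lemma \ref{lem:bus}, create a room in column 0 of each such row, if there is none. These rooms form a vertical line, which we link. Remove the other rooms of each row, and then all rooms of column 0 except the one at the origin.

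What remains is one room and the tail. The tail, and hence the mass of the room, depend only on $n$ and $k$. By Lemmas \ref{lem:refill} and \ref{lem:resize}, the room can be given a form that depends only on its mass. Thus all $k$-thick shapes of order $n$ reach the same configuration. To transform one shape to another, follow the rounds for the first and then the reversed rounds for the second.
\end{proof}

\section{Conclusions and Further Research}
\label{sec:conclusions}

For shapes built from constant-size blocks, logarithmic time is not the limit of transformation by pushing and pulling. The $\Omega(\log n)$ bound of \cite{ACD} reflects the cost of permuting labeled nodes, and changing the shape alone can be done in $O(\log\log n)$ rounds.

The main question left open is whether constant time is possible for constant-size blocks. Our levels grow only polynomially because a connection of length $\ell$ needs space of width about $\sqrt\ell$ when it is retracted. An improvement would have to retract connections at all scales together. We know of no superconstant lower bound for unlabeled shapes.

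A second question concerns thin shapes. We use thickness to obtain both spare material and free space, by large constant factors. An arbitrary amoebot structure can stretch by only a factor of two, so extending Theorem \ref{the:main} to it would require much more economical primitives. Such primitives might also bring $k_0$, which we have not tried to optimize and which is astronomically large, closer to the block size 32 of \cite{ACD}.

Finally, it would be interesting to extend the result to three dimensions, and to determine how much of the speed can be retained under distributed control, for example with the reconfigurable circuits of \cite{FPSD}.

\end{document}
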